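\documentclass[11pt, oneside]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Any Two X-rays Determine a Typical Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A20, 52A10, 44A12, 54E52}
\keywords{Hammer's X-ray problem, convex bodies, Baire category, section functions}

\begin{abstract}
Hammer's X-ray problem asks how many X-rays, parallel or issuing from
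points, are needed to determine a convex body. Vol\v{c}i\v{c} and
Zamfirescu proved in 1989 that, once two directions in the plane are
fixed, most convex bodies in the sense of Baire category are
determined by the two corresponding X-rays. Their exceptional set
depends on the directions. We show that a single exceptional set
serves for all pairs: for every $d\geq 2$, most convex bodies in
$\R^d$ are determined, among all convex bodies, by their X-rays from
\emph{any} two distinct sources. Each source may be a direction or a
point, and points may lie inside, outside or on the boundary of the
body. We also show that most convex bodies are determined by the
volumes of their $k$-dimensional sections through one point and their
$l$-dimensional sections through another, for all choices of the two
points and all $1\leq k,l\leq d-1$.
\end{abstract}

\maketitle

\section{Introduction}

For $d\geq 2$, let $\K^d$ be the space of \emph{convex bodies} in
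$\R^d$, that is, compact convex sets with interior points, with the
Hausdorff metric $\mathsf d_H$. This is a Baire space, and a property
is said to hold for \emph{most} convex bodies if it fails only on a
countable union of nowhere dense sets.

A \emph{source} is a point $s$ of the projective closure $\PP^d$ of
$\R^d$, so it is either a point of $\R^d$ or an unoriented direction.
The lines of $\R^d$ through $s$ form a $(d-1)$-dimensional manifold
$\LL(s)$. The \emph{X-ray} of $K\in\K^d$ from $s$ assigns to each
$\ell\in\LL(s)$ the length of $K\cap\ell$, and two X-rays are
identified if they agree almost everywhere. A set of sources
\emph{determines} $K$ if no other convex body has the same X-ray as
$K$ from each of them. Hammer \cite{hammer} asked how many sources are
required; Chapters 1, 2 and 5 of \cite{gardner-book} give an account
of this problem. For parallel X-rays in the plane, Giering
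\cite{giering} showed that every body is determined by three
directions chosen to suit it, while the sets of directions that work
for all bodies were found in \cite{gardner-mcmullen}.

\begin{theirtheorem}[Gardner--McMullen]\label{thm-GM}
A finite set of directions determines every $K\in\K^2$ if and only if
it is not contained in the set of edge directions of an affine image
of a regular polygon.
\end{theirtheorem}

Thus four well chosen directions suffice, although arbitrarily large
sets can fail. For point sources, Falconer \cite{falconer} and Gardner
\cite{gardner-symmetrals} proved uniqueness from two points when the
line joining them meets the interior of the body and the position of
the body relative to the points is known. Without such information,
there is the following result from \cite{volcic}.

\begin{theirtheorem}[Vol\v{c}i\v{c}]\label{thm-V}
Any four points of $\R^2$, no three collinear, determine every
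$K\in\K^2$.
\end{theirtheorem}

Fewer sources are needed if a meager set of bodies may be discarded.
This was discovered in \cite{volcic-zamfirescu}.

\begin{theirtheorem}[Vol\v{c}i\v{c}--Zamfirescu]\label{thm-VZ}
Let $p$ and $q$ be two distinct directions in the plane. Then most
$K\in\K^2$ are determined by $\{p,q\}$.
\end{theirtheorem}

The exceptional set in Theorem \ref{thm-VZ} depends on $p$ and $q$.
One can therefore treat countably many pairs at once, but this leaves
the question whether most bodies are determined by \emph{every} pair.
It is not evident that even one body has this property. For example,
no centrally symmetric $K\in\K^2$ has it. Indeed, in oblique
coordinates centered at the center of $K$, the image of $K$ under
$(\xi,\eta)\mapsto(\xi,-\eta)$ is also its image under
$(\xi,\eta)\mapsto(-\xi,\eta)$, so it has the same X-rays as $K$ in
both coordinate directions, and it differs from $K$ for a suitable
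choice of axes. Theorem \ref{thm-GM} shows, moreover, that special
directions can behave very differently from generic ones.

\medskip

Our main result answers this question affirmatively, in every
dimension and for both kinds of sources.

\begin{theorem}\label{thm-main}
Let $d\geq 2$. The convex bodies in $\R^d$ that are determined by
every pair of distinct sources $p,\,q\in\PP^d$ form a dense $G_\delta$
subset of $\K^d$.
\end{theorem}

The number two cannot be lowered. A parallel X-ray is unchanged by
translation along its direction, and a point X-ray is unchanged by
reflection in its source, which moves every body that is not centrally
symmetric.

One may also replace the lines through a point by flats of higher
dimension \cite[Chapter 7]{gardner-book}. Vol\v{c}i\v{c} asked when
sections of different dimensions determine a convex body, and Soranzo
and Vol\v{c}i\v{c} \cite{soranzo-volcic} gave a partial answer under
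conditions on the position of the two points. For most bodies, no
condition is needed.

\begin{theorem}\label{thm-sections}
Let $d\geq 2$. Most $K\in\K^d$ have the following property. If
$p,\,q\in\R^d$ are distinct, $1\leq k,l\leq d-1$, and $L\in\K^d$
satisfies
$$\vol_k(L\cap E)=\vol_k(K\cap E)\quad\mbox{ and }\quad
\vol_l(L\cap E')=\vol_l(K\cap E')$$
for almost every $k$-flat $E$ through $p$ and almost every $l$-flat
$E'$ through $q$, then $L=K$.
\end{theorem}

In both theorems, $K$ is typical and the competing body is arbitrary.
They do not decide the open questions about determining \emph{all}
convex bodies, such as whether any seven directions in general
position suffice in $\R^3$ \cite[Problem 2.1]{gardner-book}.

\section{Determination by Two X-rays}\label{sec-main}

We prove Theorem \ref{thm-main} in a weighted form, which will also
yield Theorem \ref{thm-sections}. Write a source in homogeneous
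coordinates as $s=(s_0:s')$, where $s_0\in\R$, $s'\in\R^d$ and
$s_0^2+|s'|^2=1$. For an integer $\gamma\geq 0$, the X-ray of
\emph{order} $\gamma$ is
$$X_s^\gamma K(\ell)=\int_{K\cap\ell}|s_0x-s'|^\gamma\,dx
\quad\mbox{ for }\ell\in\LL(s),$$
the integral being with respect to length. Order $0$ gives the usual
X-ray. The weight is $1$ when $s$ is a direction and is a constant
multiple of $|x-s|^\gamma$ when $s\in\R^d$. In particular, equality of
weighted X-rays does not depend on the choice of orthonormal
coordinates.

\begin{theorem}\label{thm-weighted}
Fix integers $d\geq 2$ and $\gamma_1,\,\gamma_2\geq 0$. Let $\F$ be the
set of all $K\in\K^d$ for which there are distinct sources $p,\,q$ and
a convex body $L\neq K$ with $X_p^{\gamma_1}K=X_p^{\gamma_1}L$ and
$X_q^{\gamma_2}K=X_q^{\gamma_2}L$ almost everywhere. Then $\F$ is a
countable union of closed, nowhere dense subsets of $\K^d$.
\end{theorem}

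We write $K\sim_sL$ if $X_s^\gamma K=X_s^\gamma L$ almost everywhere.
The order is $\gamma_1$ for sources denoted by the letter $p$, it is
$\gamma_2$ for those denoted by $q$, and it is an arbitrary fixed
$\gamma$ for those denoted by $s$. The line through two distinct
points $a,\,b\in\PP^d$ is denoted by $ab$. For positive sequences,
$a_n\asymp b_n$ means that $a_n/b_n$ stays between two positive
constants for large $n$.

As usual for results such as Theorem \ref{thm-VZ}, compactness and
approximation reduce the problem to polytopes. It is also well known
that the vertices of a polygon show up as points where its X-ray is
not differentiable; see \cite{edelsbrunner-skiena, gardner-gritzmann}.
The difficulty is to decide which singularities of two X-rays come
from the same vertex, when the sources may be chosen after the
polygon. We deal with this by replacing each vertex with a cluster of
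five, using clusters of very different sizes. The order of magnitude
of a cluster can then be read from either X-ray.

\subsection{Basic Properties of X-rays}

We use standard facts on the convergence of convex bodies, for which
see \cite{schneider}. In particular, if $K_n\to K$ and $E_n\to E$ are
flats with $E\cap\inte K\neq\emptyset$, then $K_n\cap E_n\to K\cap E$.

Call a line \emph{regular} for $K$ if it either meets $\inte K$ or
contains at most one point of $K$. Almost every line of $\LL(s)$ is
regular for $K$. Indeed, the other lines correspond to boundary points
of the projection of $K$ along $s$ when $s$ is a direction, and to
boundary rays of the convex cone generated by $K-s$ when $s\in\R^d$.
If $K_n\to K$, $s_n\to s$, and $\ell_n\in\LL(s_n)$ tends to a line
$\ell$ that is regular for $K$, then
\begin{equation}\label{continuity}
X^\gamma_{s_n}K_n(\ell_n)\to X^\gamma_sK(\ell),
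\end{equation}
since either the chords converge or their lengths tend to zero.

\begin{lemma}\label{lemma-basic}
Let $K,\,L\in\K^d$ and $s\in\PP^d$.
\begin{itemize}
\item[(a)] $K\sim_sL$ if and only if
$X_s^\gamma K(\ell)=X_s^\gamma L(\ell)$ for every $\ell\in\LL(s)$ that
is regular for both bodies.
\item[(b)] If $K_n\to K$, $L_n\to L$, $s_n\to s$ and
$K_n\sim_{s_n}L_n$, then $K\sim_sL$.
\item[(c)] If $K\sim_sL$ and $\Pi$ is a $2$-dimensional plane through
$s$ meeting $\inte K$ and $\inte L$, then $K\cap\Pi\sim_sL\cap\Pi$
within $\Pi$.
\item[(d)] If $K\sim_sL$ and $K\subseteq L$, then $K=L$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{continuity}, since sets of full measure
are dense. For (b), let $\ell\in\LL(s)$ be regular for $K$ and $L$.
Choose $\ell_n\in\LL(s_n)$ tending to $\ell$ on which the X-rays of
$K_n$ and $L_n$ agree, and apply \eqref{continuity}. In (c), the
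relative interior of $K\cap\Pi$ is $\Pi\cap\inte K$. Hence a line of
$\Pi$ is regular for $K\cap\Pi$ within $\Pi$ exactly when it is
regular for $K$. The same holds for $L$, and (a) applies. Finally, if
$K\subsetneq L$, then $L\setminus K$ contains an open ball, and
$X_s^\gamma L>X_s^\gamma K$ on all lines of $\LL(s)$ meeting this
ball. This gives (d).
\end{proof}

The \emph{exterior angle} of $M\in\K^2$ at $x\in\partial M$ is the
length of the arc of outer unit normals at $x$. If it is positive,
then $x$ is a \emph{corner}. Corners are extreme points, so no line
contains more than two of them. If $M_n\to M$, we call a sequence
$x_n\in\partial M_n$ \emph{sharp} if it converges and the exterior
angles of $M_n$ at $x_n$ are bounded away from zero. Limits of outer
normals are outer normals, so the limit of a sharp sequence is a
corner of $M$.

\subsection{Four Lemmas on Corners}

The first two lemmas use the following coordinates. Suppose that
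$M_n\to M$ in $\K^2$, that $s_n\to s$ in $\PP^2$, and that
$\ell\in\LL(s)$ meets $\inte M$. Choose orthonormal coordinates
$(\xi,\eta)$ with $\ell=\{\xi=0\}$. There are $r,\,C>0$ such that, for
large $n$,
\begin{equation}\label{graphs}
M_n\cap\{|\xi|\leq r\}=\{(\xi,\eta)\mid |\xi|\leq r,\;
g_n(\xi)\leq\eta\leq f_n(\xi)\},
\end{equation}
where $f_n$ is concave, $g_n$ is convex, both are $C$-Lipschitz, and
$f_n-g_n\geq 1/C$. The Lipschitz bound holds because these functions
are uniformly bounded on a larger interval.

Write $s_n=(a_n:b_n:c_n)$ and $s=(a:0:c)$, with unit vectors
$(a_n,b_n,c_n)\to(a,0,c)$, and put
$$\lambda_n(\eta)=c_n-a_n\eta\quad\mbox{ and }\quad
\lambda(\eta)=c-a\eta.$$
A point $(0,\eta)$ of $\ell$ equals $s$ if and only if
$\lambda(\eta)=0$. The lines near $\ell$ have equations
$\xi=\alpha+\beta\eta$, and $(\alpha,\beta)$ is a chart on the
manifold of lines. Such a line passes through $s_n$ if and only if
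\begin{equation}\label{pencil}
b_n=\alpha a_n+\beta c_n.
\end{equation}

Fix a Riemannian distance $\dist$ on the manifold of lines in $\R^2$.
We begin by checking that a source preserves the order of magnitude of
small distances along the boundary, as long as it does not see the
boundary tangentially.

\begin{lemma}\label{lemma-scale}
Let $M_n\to M$ in $\K^2$ and $s_n\to s$, and let $\ell\in\LL(s)$ meet
$\inte M$. If $x_n\neq x'_n$ are points of $\partial M_n$ with a common
limit $x\in\ell\setminus\{s\}$, then
$$\dist(s_nx_n,\,s_nx'_n)\asymp|x_n-x'_n|.$$
\end{lemma}

\begin{proof}
Write $x=(0,\eta_0)$, so that $\lambda(\eta_0)\neq 0$. By
\eqref{pencil}, the line joining $s_n$ to a point $(\xi,\eta)$ near $x$
has coordinates
$$(\alpha,\beta)=\Phi_n(\xi,\eta):=
\frac{1}{\lambda_n(\eta)}\,(c_n\xi-b_n\eta,\;b_n-a_n\xi).$$
Near $x$, the maps $\Phi_n$ converge in $C^1$ to
$\Phi(\xi,\eta)=(c,-a)\,\xi/\lambda(\eta)$, whose derivative at $x$ is
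$(c,-a)\,d\xi/\lambda(\eta_0)$. If $\xi_n$ and $\xi'_n$ are the first
coordinates of $x_n$ and $x'_n$, it follows that
$$|\Phi_n(x_n)-\Phi_n(x'_n)|=
\frac{|\xi_n-\xi'_n|}{|\lambda(\eta_0)|}+o(|x_n-x'_n|).$$
For large $n$, both points lie on the same one of the two graphs in
\eqref{graphs}. Hence $|\xi_n-\xi'_n|\asymp|x_n-x'_n|$, and the lemma
follows.
\end{proof}

\medskip

Next we pass corners from one body to another with the same X-ray. The
reason this works is that the two ends of a chord contribute with the
same sign to the jump in the derivative of the X-ray.

\begin{lemma}\label{lemma-transfer}
Let $M_n\to M$ and $M'_n\to M'$ in $\K^2$, let $s_n\to s$, and suppose
that $M_n\sim_{s_n}M'_n$. Let $\ell\in\LL(s)$ meet $\inte M$ and
$\inte M'$, and let $x_n\in\partial M_n$ be a sharp sequence with limit
in $\ell\setminus\{s\}$. Then, after passing to a subsequence, there is
a sharp sequence $x'_n\in\partial M'_n$ with $x'_n\in s_nx_n$ and with
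limit in $\ell\setminus\{s\}$.
\end{lemma}

\begin{proof}
Choose $r$ and $C$ so that a representation \eqref{graphs} holds for
both sequences of bodies. The coordinates $(\alpha_n,\beta_n)$ of
$s_nx_n$ tend to $(0,0)$. Take $n$ so large that $|\alpha_n|$ and
$|\beta_n|$ are small, and in particular $C|\beta_n|\leq\frac12$. By
\eqref{pencil}, the lines
$$\ell_n(t):\quad\xi=\alpha_n+\beta_n\eta+t\lambda_n(\eta)$$
pass through $s_n$. For small $|t|$, the chord $M_n\cap\ell_n(t)$ has
one end on the graph of $g_n$ and one on the graph of $f_n$. Their
heights $\eta^-(t)<\eta^+(t)$ are Lipschitz functions of $t$. Put
$$Y_n(t)=\int_{\eta^-(t)}^{\eta^+(t)}|\lambda_n(\eta)|^\gamma\,d\eta.$$
On any line satisfying \eqref{pencil}, we have
$$(a_n\xi-b_n,\;a_n\eta-c_n)=-\lambda_n(\eta)\,(\beta,1).$$
Thus $X_{s_n}^\gamma M_n(\ell_n(t))$ is $Y_n(t)$ times a positive factor
that does not depend on the body. By Lemma \ref{lemma-basic}(a), the
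bodies $M_n$ and $M'_n$ give the same function $Y_n$ near $t=0$.

We compute the one-sided derivatives of $Y_n$ at $0$. Let
$(\xi(t),\eta^+(t))$ be the upper end of the chord, and let
$\mu=\lambda_n(\eta^+(0))$. If $\mu=0$, this end is the point $s_n$ and
does not move. Otherwise,
$$\xi(t)-\xi(0)=\beta_n\bigl(f_n(\xi(t))-f_n(\xi(0))\bigr)+t\mu+O(t^2).$$
Since $C|\beta_n|\leq\frac12$, the difference $\xi(t)-\xi(0)$ has the
sign of $t\mu$ for small $t\neq0$. Consequently, each one-sided
derivative of $\eta^+$ at $0$ equals $\mu\varphi_n(m)$, where
$$\varphi_n(m)=\frac{m}{1-\beta_nm}$$
and $m$ is the one-sided derivative of $f_n$ at $\xi(0)$ on the side
given by the sign of $t\mu$. If $m_-$ and $m_+$ denote the left and
right derivatives of $f_n$ at $\xi(0)$, then in all cases
$$(\eta^+)'(0+)-(\eta^+)'(0-)=
|\mu|\bigl(\varphi_n(m_+)-\varphi_n(m_-)\bigr).$$
On $[-C,C]$, we have $\frac49\leq\varphi'_n\leq 4$. As $f_n$ is concave,
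the jump above is therefore nonpositive. The same computation gives a
nonnegative jump for $\eta^-$, as $g_n$ is convex. Moreover,
$|\varphi_n(m_+)-\varphi_n(m_-)|$ is comparable to the exterior angle
$|\arctan m_+-\arctan m_-|$, with constants depending only on $C$.

It follows that there is a constant $C_1$, independent of $n$, with
\begin{equation}\label{jump}
C_1^{-1}S_n\leq Y_n'(0-)-Y_n'(0+)\leq C_1S_n,\quad\mbox{ where }\quad
S_n=\sum_z|\lambda_n(\eta_z)|^{1+\gamma}\,\theta_z.
\end{equation}
Here $z$ runs over the two ends of $M_n\cap s_nx_n$, while $\eta_z$ is
the height of $z$ and $\theta_z$ is the exterior angle there. The same
estimate holds for the corresponding sum $S'_n$ formed from $M'_n$.

Since $x_n$ is sharp and its limit is not $s$, the sums $S_n$ are
bounded away from zero. By \eqref{jump}, so are the sums $S'_n$. Let
$x'_n$ be the end of $M'_n\cap s_nx_n$ giving the larger term of $S'_n$.
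Both factors of this term are bounded above, and hence both are
bounded away from zero. Any convergent subsequence of $x'_n$ is
therefore sharp, with limit in $\ell\setminus\{s\}$.
\end{proof}

\medskip

We now describe the clusters. Let $M\in\K^2$ be a polygon, let
$M_n\to M$, let $\eps_n\to0$ be positive numbers, and let $\Lambda$ be a
line of $\PP^2$, possibly the line at infinity. We say that the
sequence $M_n$ is \emph{labelled off} $\Lambda$ if the vertices
$v\notin\Lambda$ of $M$ can be given distinct positive integers $e(v)$
with the following property. In some fixed neighborhood of $v$, the
body $M_n$ has exactly five corners $v_{1,n},\ldots,v_{5,n}$ for all
large $n$, these form five sharp sequences with limit $v$, and
\begin{equation}\label{label}
|v_{i,n}-v_{j,n}|\asymp\eps_n^{e(v)}\quad\mbox{ for } i\neq j.
\end{equation}
Nothing is assumed at the vertices on $\Lambda$. The next lemma is the
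main step. All that matters about the number $26$ is that it is
independent of the bodies and the sources.

\begin{lemma}\label{lemma-planar}
Let $p_n\to p$ and $q_n\to q$ in $\PP^2$, with $p\neq q$. Let
$M_n\to M$ and $L_n\to L$ in $\K^2$, where $M$ is a polygon and $M_n$ is
labelled off $pq$. If $M_n\sim_{p_n}L_n$ and $M_n\sim_{q_n}L_n$ for all
$n$, then all but at most $26$ vertices of $M$ belong to $L$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-basic}(b), we have $M\sim_sL$ for $s\in\{p,q\}$.
The lines of $\LL(s)$ meeting $\inte M$ form a connected open subset
$U_s(M)$ of the one-dimensional manifold $\LL(s)$. The closure of
$U_s(M)$ contains every line of $\LL(s)$ that meets $M\setminus\{s\}$.
Define $U_s(L)$ in the same way. The X-ray of each body is positive on
its open set and zero off the closure, so $U_s(M)$ and $U_s(L)$ have the
same closure. Thus $E_s:=\partial U_s(M)\cup\partial U_s(L)$ consists of
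at most four lines, and
\begin{equation}\label{good-lines}
\begin{array}{c}
\mbox{every line of $\LL(s)\setminus E_s$ that meets
$(M\cup L)\setminus\{s\}$}\\
\mbox{meets both $\inte M$ and $\inte L$.}
\end{array}
\end{equation}

Call a line through $p$ \emph{exceptional} if it is $pq$, if it belongs
to $E_p$, or if it contains a corner of $L$ that is different from $p$
and lies on a line of $E_q$. There are at most $1+4+8=13$ exceptional
lines, and together they contain at most $26$ vertices of $M$. Let $v$
be any other vertex, and let $\ell=pv$. We will show that $v\in L$,
passing to subsequences whenever necessary.

By \eqref{good-lines}, the line $\ell$ meets both interiors. By Lemma
\ref{lemma-scale} and \eqref{label}, the mutual distances of the five
lines $p_nv_{i,n}$ are $\asymp\eps_n^{e(v)}$. Lemma
\ref{lemma-transfer} gives sharp sequences $w_{i,n}\in\partial L_n$ on
these lines, with limits in $(\ell\cap\partial L)\setminus\{p\}$. Since
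$\ell\cap\partial L$ has only two points, three of the sequences, say
those with $i=1,2,3$, have the same limit $w$. For large $n$, these
three points are distinct, since they differ from $p_n$ and lie on
distinct lines through $p_n$. Lemma \ref{lemma-scale}, now applied to
$L_n$, gives
\begin{equation}\label{triple}
|w_{i,n}-w_{j,n}|\asymp\eps_n^{e(v)}\quad\mbox{ for }1\leq i<j\leq3.
\end{equation}

We next view this triple from the second source. As $w\in\ell$,
$w\neq p$ and $\ell\neq pq$, we have $w\notin pq$. Let $\ell'=qw$. The
point $w$ is a corner of $L$ and $\ell$ is not exceptional, so
$\ell'\notin E_q$. Hence $\ell'$ meets both interiors by
\eqref{good-lines}. By Lemma \ref{lemma-scale} and \eqref{triple}, the
mutual distances of the three lines $q_nw_{i,n}$ are
$\asymp\eps_n^{e(v)}$. Lemma \ref{lemma-transfer}, with the roles of the
bodies reversed, gives sharp sequences $z_{i,n}\in\partial M_n$ on these
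three lines, with limits in $(\ell'\cap\partial M)\setminus\{q\}$. Two
of them, say $z_{1,n}$ and $z_{2,n}$, have the same limit $v'$. As
before, $z_{1,n}\neq z_{2,n}$, and Lemma \ref{lemma-scale} yields
$$|z_{1,n}-z_{2,n}|\asymp\eps_n^{e(v)}.$$

The point $v'$ is a vertex of $M$, and $v'\notin pq$ because
$\ell'\neq pq$ and $v'\neq q$. For large $n$, the points $z_{1,n}$ and
$z_{2,n}$ are thus two of the five corners of $M_n$ near $v'$, so their
distance is also $\asymp\eps_n^{e(v')}$. This forces $e(v')=e(v)$, that
is, $v'=v$. Now both $v$ and $w$ lie on $\ell$ and on $\ell'$. These
lines are distinct, since $q\notin\ell$, and so $v=w\in L$.
\end{proof}

\medskip

To use this in $\R^d$, we need one perturbation of a polytope that
labels its planar sections wherever the sources are. Let $P\in\K^d$ be
a polytope. For each facet $F$, choose an affine function $h_F$ that
vanishes on $F$ and is positive on $\inte P$. List the
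$(d-2)$-dimensional faces of $P$ as $R_1,\ldots,R_N$, and let $F_e$ and
$G_e$ be the two facets containing $R_e$. The region
$$Q=\conv\{(0,10),\,(1,6),\,(3,3),\,(6,1),\,(10,0)\}+\R_{\geq0}^2$$
has exactly five corners, and it contains every point of
$\R^2_{\geq0}$ with a coordinate of size at least $10$. For
$0<\eps<1$, define
\begin{equation}\label{bevel}
P(\eps)=\{x\in P\mid (h_{F_e}(x),h_{G_e}(x))\in\eps^eQ
\;\mbox{ for }e=1,\ldots,N\}.
\end{equation}
This is a polytope containing all $x$ such that $h_F(x)\geq10\eps$ for
every facet $F$. Hence $P(\eps)\to P$ as $\eps\to0$.

\begin{lemma}\label{lemma-bevel}
Let $\iota_n:\R^2\to\R^d$ be isometric embeddings converging to
$\iota$, let $\eps_n\to0$ be positive, and let $\Lambda$ be a line of
$\PP^2$. Suppose that $\iota(\R^2)$ meets $\inte P$ and that
$\iota(\R^2\setminus\Lambda)$ meets no face of $P$ of dimension at most
$d-3$. Then the bodies $M_n=\iota_n^{-1}(P(\eps_n))$ converge to the
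polygon $M=\iota^{-1}(P)$ and are labelled off $\Lambda$.
\end{lemma}

\begin{proof}
The convergence holds because the limiting plane meets $\inte P$. Let
$v\notin\Lambda$ be a vertex of $M$. The point $\iota(v)$ lies neither
in $\inte P$ nor in the relative interior of a facet, since $v$ would
then be the midpoint of a segment in $M$. By hypothesis, it therefore
lies in the relative interior of some $R_e$. Put $e(v)=e$.

The only facets containing $\iota(v)$ are $F_e$ and $G_e$. Hence, for
each $e'\neq e$, at least one of $h_{F_{e'}}$ and $h_{G_{e'}}$ is
positive at $\iota(v)$. In a fixed neighborhood of $\iota(v)$ and for
small $\eps$, the condition with index $e'$ in \eqref{bevel} thus holds
at all points of $P$. In this neighborhood, $P(\eps)$ is described by
the condition with index $e$ alone.

Consider the affine maps $T_n=(h_{F_e},h_{G_e})\circ\iota_n$ and their
limit $T=(h_{F_e},h_{G_e})\circ\iota$, which satisfies $T(v)=0$. Near
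$v$, the polygon $M$ coincides with $T^{-1}(\R^2_{\geq0})$. Since $v$ is
a vertex, $T$ must be invertible. In a fixed neighborhood of $v$, the
body $M_n$ coincides for large $n$ with $T_n^{-1}(\eps_n^eQ)$. As
$T_n^{-1}\to T^{-1}$, the five corners of this region form sharp
sequences with limit $v$, and they satisfy \eqref{label}. Finally, $v$
is the only zero of $T$, so no other vertex receives the label $e$.
\end{proof}

\subsection*{The Category Argument}

It remains to combine Lemmas \ref{lemma-planar} and \ref{lemma-bevel},
and to remove the exceptional vertices by letting the polytope tend to
a strictly convex body.

\begin{proof}[Proof of Theorems \ref{thm-weighted} and \ref{thm-main}]
Fix a metric on $\PP^d$ and an integer $j\geq1$. Call $(L,p,q)$ a
\emph{witness} for $K\in\K^d$ if
\begin{itemize}
\item $K\sim_pL$ and $K\sim_qL$,
\item $\mathsf d_H(K,L)\geq1/j$ and the distance from $p$ to $q$ is at
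least $1/j$,
\item $L$ contains a ball of radius $1/j$ and lies in the closed ball
of radius $j$ about the origin.
\end{itemize}
Let $\F_j$ be the set of bodies having a witness, so that
$\F=\bigcup_j\F_j$. If $K_n\to K$, then every sequence of witnesses for
the $K_n$ has a convergent subsequence by Blaschke's Selection Theorem,
and its limit is a witness for $K$ by Lemma \ref{lemma-basic}(b). In
particular, $\F_j$ is closed. We must show that it has no interior
point.

\subsection*{Claim} Every polytope $P$ in the interior of $\F_j$ has a
witness $(L,p,q)$ with the following property. For all $x$ in a dense
subset of $\R^d\setminus pq$, if the plane $\Pi$ through $p$, $q$ and
$x$ meets $\inte P$ and $\inte L$, then all but at most $26$ vertices
of $P\cap\Pi$ belong to $L$.

\begin{proof}[Proof of the Claim]
We have $P(\eps)\in\F_j$ for small $\eps$. Choose $\eps_n\to0$ and
witnesses $(L_n,p_n,q_n)$ for $P(\eps_n)$ converging to a witness
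$(L,p,q)$ for $P$. If $Z$ is a face of $P$ of dimension at most $d-3$,
then the projective span of $Z$ and $pq$ has dimension at most $d-1$.
Let $x\in\R^d$ lie outside $pq$ and outside these finitely many
subspaces. Then $\Pi\setminus pq$ meets no such face $Z$, for otherwise
$\Pi$ would lie in the span of $Z$ and $pq$.

Suppose that $\Pi$ meets $\inte P$ and $\inte L$. The planes $\Pi_n$
through $p_n$, $q_n$ and $x$ converge to $\Pi$, and for large $n$ they
meet the interiors of $P(\eps_n)$ and $L_n$. Identify $\Pi_n$ and $\Pi$
with $\R^2$ by isometries $\iota_n\to\iota$. The sections of
$P(\eps_n)$ and $L_n$ by $\Pi_n$ converge to $P\cap\Pi$ and $L\cap\Pi$,
and they have equal X-rays from $p_n$ and from $q_n$ by Lemma
\ref{lemma-basic}(c). By Lemma \ref{lemma-bevel}, the sections of
$P(\eps_n)$ are labelled off $pq$. Lemma \ref{lemma-planar} now gives
the claim.
\end{proof}

Suppose that $\F_j$ has an interior point. Strictly convex bodies and
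polytopes are both dense in $\K^d$, so the interior of $\F_j$ contains
a strictly convex body $K$ and polytopes $P_m\to K$. Let
$(L_m,p_m,q_m)$ be the witnesses provided by the claim. Passing to a
subsequence, we may assume that they converge to a witness $(L,p,q)$
for $K$. We will show that $K\subseteq L$.

Since $K\sim_pL$, almost every line of $\LL(p)$ meeting $\inte K$ also
meets $\inte L$. Therefore the points $x\in(\inte K)\setminus pq$ for
which $px$ meets $\inte L$ are dense in $K$. Fix such a point $x$, and
let $\Pi$ be the plane through $p$, $q$ and $x$. Choose $x_m\to x$ from
the dense sets in the claim. The planes $\Pi_m$ through $p_m$, $q_m$
and $x_m$ converge to $\Pi$, so they meet $\inte P_m$ and $\inte L_m$
for large $m$. Thus the polygons $P_m\cap\Pi_m$ converge to $K\cap\Pi$,
and all but at most $26$ of their vertices belong to $L_m$.

By strict convexity, each $y\in\Pi\cap\partial K$ is an extreme point
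of $K\cap\Pi$. Every open neighborhood of $y$ therefore contains a
vertex of $P_m\cap\Pi_m$ for all large $m$. Otherwise, along a
subsequence, the vertex sets would converge to a compact set that
misses $y$ and has convex hull $K\cap\Pi$. Applying this to $27$
distinct points of $\Pi\cap\partial K$ close to $y$, we see that every
neighborhood of $y$ contains at least $27$ vertices, and hence a point
of $L_m$, for all large $m$. Thus $y\in L$. By convexity,
$x\in K\cap\Pi\subseteq L$.

As such points $x$ are dense in $K$, we obtain $K\subseteq L$. Lemma
\ref{lemma-basic}(d) gives $K=L$, which is incompatible with
$\mathsf d_H(K,L)\geq1/j$. This proves Theorem \ref{thm-weighted}. When
$\gamma_1=\gamma_2=0$, the complement of $\F$ is exactly the set in
Theorem \ref{thm-main}, and it is a dense $G_\delta$ set by Baire's
Theorem.
\end{proof}

\section{Determination by Sections through Two Points}

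We turn to Theorem \ref{thm-sections}. The only additional tool is
Funk's Theorem: for $d\geq3$, a continuous even function on $S^{d-1}$
whose integral over every great $(d-2)$-sphere vanishes is identically
zero \cite[Appendix C]{gardner-book}. It gives the following classical
link between sections and weighted X-rays (compare
\cite[Section 7.2]{gardner-book}). We include the proof since the
functions involved need not be continuous when $p$ is not an interior
point.

\begin{lemma}\label{lemma-funk}
Let $K,\,L\in\K^d$, let $p\in\R^d$ and let $1\leq k\leq d-1$. If
$\vol_k(K\cap E)=\vol_k(L\cap E)$ for almost every $k$-flat $E$ through
$p$, then $X_p^{k-1}K=X_p^{k-1}L$ almost everywhere.
\end{lemma}

\begin{proof}
There is nothing to prove for $k=1$, so let $k\geq2$. For
$u\in S^{d-1}$, put
$$G(u)=\int_{\R}\bigl(1_K(p+tu)-1_L(p+tu)\bigr)\,|t|^{k-1}\,dt.$$
This function is even, bounded and measurable, and $G(u)$ is a fixed
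positive multiple of $X_p^{k-1}K-X_p^{k-1}L$ evaluated on the line
$p+\R u$. In polar coordinates, the hypothesis says that $G$ has
integral zero over almost every great $(k-1)$-sphere.

For a continuous function $\chi$ on $SO(d)$, define
$$G_\chi(u)=\int_{SO(d)}\chi(\rho)\,G(\rho u)\,d\rho.$$
This is an even function, and it is continuous by the invariance of
Haar measure. By Fubini's Theorem, it has integral zero over every
great $(k-1)$-sphere. Averaging over the great $(k-1)$-spheres in a
given great $(d-2)$-sphere shows that it also has integral zero over
the latter. Hence $G_\chi=0$ by Funk's Theorem. Since $\chi$ is
arbitrary, $G=0$ almost everywhere.
\end{proof}

\medskip

The second theorem now follows by choosing the orders of the two
X-rays.

\begin{proof}[Proof of Theorem \ref{thm-sections}]
For each of the finitely many pairs $(k,l)$, apply Theorem
\ref{thm-weighted} with $\gamma_1=k-1$ and $\gamma_2=l-1$. Most convex
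bodies $K$ lie outside all the resulting sets $\F$. For such a body,
let $p$, $q$, $k$, $l$ and $L$ be as in the statement. By Lemma
\ref{lemma-funk}, we have $X_p^{k-1}K=X_p^{k-1}L$ and
$X_q^{l-1}K=X_q^{l-1}L$ almost everywhere, and therefore $L=K$.
\end{proof}

\end{document}
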